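\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\MLD}{\mathrm{MLD}_{F}(X)}
\newcommand{\Co}{C_X^\circ}
\newcommand{\Cone}{\widehat{W}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Adjoining the Data Point in Gaussian Likelihood Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Gustafsson's three theorems on the Gaussian maximum likelihood degree: the product formula, the classification of curves of maximum likelihood degree $1$, and the polar class formula. Joining the conormal variety to the data point reduces the polar class formula to one application of B\'ezout's theorem in $\PP^n\times\PP^n$. The curves are classified by integrating a tangent vector. We also show that, for polynomials, one of the two genericity conditions in the polar class formula implies the other.
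\end{abstract}

\maketitle

\section{Introduction}

A centered Gaussian model is a set of positive definite concentration matrices $K$. Fitting it to a sample covariance matrix $S$ means maximizing $\log\det(K)-\mathrm{trace}(SK)$ over the model. For an algebraic model and general $S$, the number of complex critical points is the Gaussian maximum likelihood degree of Sturmfels and Uhler \cite{SU10}. We work in the coordinate-free setting of \cite{ML1, DRGS, Gus}. There the determinant is replaced by a homogeneous rational function $F$ of degree $d\neq0$ on a complex vector space $\cL$ of dimension $n+1$, and the model by an irreducible variety $X\subset\PP\cL$ that is not contained in the divisor of $F$. The \emph{maximum likelihood degree} $\MLD$ counts, for general $u\in\cL^\ast$, the critical points of
$$
\ell_{F,u}(v)=\log F(v)-u(v)
$$
on the part of the affine cone over $X$ that is smooth and free of zeros and poles of $F$.

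Gustafsson \cite{Gus} proved three main theorems about this number. We reprove all three in full, without using any result of that paper or of the literature on likelihood geometry. The outside tools are biduality, generic smoothness, Kleiman's theorem and B\'ezout's theorem.

The first theorem concerns the dual $F$-adjoined Gauss map $\gamma^\vee_{X,F}$, which we recall in Definition \ref{def: gauss}.

\begin{theorem}[{\cite[Theorem~1.1]{Gus}}]
\label{thm: product}
If $\gamma^\vee_{X,F}$ is generically finite, then
$$
\MLD=\deg(\gamma^\vee_{X,F})\cdot\mathrm{order}\big(\overline{\mathrm{Im}(\gamma^\vee_{X,F})}\big).
$$
If it is not, then $\MLD=0$.
\end{theorem}

The proof in Section \ref{sec: product} keeps the fiber count of \cite{Gus}. The two likelihood correspondences used there, and the birational map between them, are replaced by a statement of linear algebra, Lemma \ref{lem: critical}. This lemma is a pointwise form of \cite[Theorem~1.1]{DRGS} and \cite[Proposition~3.13]{Gus}.

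When $\MLD=1$, write $\mathrm{MLE}(u)$ for the unique critical point and put $\Phi_{X,\cL,F}=F\circ\mathrm{MLE}$. This is the solution of the \emph{homaloidal PDE} that \cite[Theorem~3.5]{ML1} attaches to $X$. We need only its definition.

\begin{theorem}[{\cite[Theorem~1.2]{Gus}}]
\label{thm: curves}
Let $F$ be a homogeneous polynomial of degree $d>0$ and let $X$ be a curve other than a line. Then the dual variety $X^\vee$ is a hypersurface $V(g)$, with $g$ irreducible. We have $\MLD=1$ if and only if $X$ spans a plane and some $\alpha\in\cL^\ast$ satisfies
$$
F-\alpha^d\in\mathcal{I}(X)\qquad\text{and}\qquad\mathrm{mult}_{[\alpha]}(X^\vee)=\deg(X^\vee)-1.
$$
In that case $\Phi_{X,\cL,F}=d^{\,d}\big(\alpha(\nabla\log g)\big)^d$.
\end{theorem}

As in \cite{Gus}, we start from the fact that the $F$-adjoined Gauss map sends such a curve to a line. From there the original proof uses Terracini's lemma, a result of \AA dlandsvik on secant varieties, the Euler characteristic formula of \cite{DRGS} and the theory of the homaloidal PDE from \cite{ML1}. In Section \ref{sec: curves} we instead parametrize an arc of the curve so that $F=1$ along it. The $F$-adjoined Gauss map is then the velocity of the arc, and one integration produces both the plane and the form $\alpha$. What remains is to count the roots of $g$ on a line.

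The third theorem involves the multidegrees $\delta_i(X)$ of the conormal variety of $X$ and the multidegrees $\mu_i(F)$ of the graph of $\nabla F$. The term \emph{$F$-general} is recalled in Definition \ref{def: general}.

\begin{theorem}[{\cite[Theorems~1.3 and~6.8, Proposition~6.6]{Gus}}]
\label{thm: polar}
For $X\subsetneq\PP\cL$ we have
$$
\MLD\leq\sum_{i=0}^{n-1}\delta_i(X)\mu_i(F),
$$
with equality if $X$ is $F$-general. A general $\mathrm{PGL}(\cL)$-translate of $X$ is $F$-general. Moreover, each $\mu_i(F)$ in the sum equals $\mathrm{MLD}_F(L)$ for a general $i$-plane $L\subset\PP\cL$.
\end{theorem}

The model for this theorem is the formula for the Euclidean distance degree in \cite[Theorem~5.4]{DHOST16}; see \cite{SS16, KKS21} for other objective functions. The proofs in \cite{DHOST16, SS16} intersect the conormal variety with a determinantal locus that expresses a linear dependence. Gustafsson's proof, the only earlier proof of Theorem \ref{thm: polar} known to us, extends that method. It intersects three varieties in a product of four projective spaces. It needs the class of the variety of collinear triples, two transversality checks, and a birational comparison with the likelihood correspondence.

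Our proof uses the fact that the condition for a critical point is symmetric in $\nabla F$ and $u$. The $F$-adjoined Gauss map adjoins $\nabla F$ to each conormal space of $X$. In Section \ref{sec: polar} we adjoin $u$ instead. Since $u$ is constant, the result is just a cone over the conormal variety, and it has the same multidegrees $\delta_i(X)$. The critical points lie where this cone meets the graph of $\nabla F$, and $\sum_i\delta_i(X)\mu_i(F)$ is the B\'ezout number of the two.

Section \ref{sec: polynomial} is a complement, on which the proofs above do not depend. The definition of $F$-general consists of a disjointness condition and an irreducibility condition. We show that the first implies the second when $F$ is a polynomial, such as the determinant, and that this fails for rational functions.

\section{Notation}
\label{sec: notation}

We keep $\cL$, $n\geq 1$, $F$, $d$ and $X$ as in the introduction. Let $D\subset\PP\cL$ be the union of the zeros and poles of $F$, and put $U=X_{\mathrm{reg}}\setminus D$. The affine cone over $X$ is $C_X$, and $\Co$ is the set of nonzero vectors lying over $U$. Critical points of $\ell_{F,u}$ are always taken on $\Co$.

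For $x=[v]\in X_{\mathrm{reg}}$, let $N_x\subset\cL^\ast$ be the annihilator of $T_vC_X$. Its dimension is $c=\mathrm{codim}(X)$. We write $\nabla_xF$ for $\nabla_vF\in\cL^\ast$ when the scale does not matter. Euler's identity gives $(\nabla_vF)(v)=d\cdot F(v)\neq0$ outside $D$. Hence $\nabla F\colon\PP\cL\setminus D\to\PP\cL^\ast$ is a morphism. Since $v\in T_vC_X$, the identity also shows that
\begin{equation}
\label{eqn: euler}
\nabla_xF\notin N_x\qquad\text{for all }x\in U.
\end{equation}

Put $M=\PP\cL\times\PP\cL^\ast$, with hyperplane classes $H$ and $H^\vee$. The closure $\Gamma\subset M$ of the graph of $\nabla F$ is irreducible of dimension $n$. The \emph{conormal variety} $W=W(X)\subset M$ is the closure of $\{(x,[y]) : x\in X_{\mathrm{reg}},\ 0\neq y\in N_x\}$. If $X\neq\PP\cL$, it is irreducible of dimension $n-1$ and maps onto $X$. Otherwise it is empty. Its image in $\PP\cL^\ast$ is the \emph{dual variety} $X^\vee\subsetneq\PP\cL^\ast$. The multidegrees are defined by
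$$
[W]=\sum_{i=0}^{n-1}\delta_i(X)H^{n-i}(H^\vee)^{i+1},\qquad[\Gamma]=\sum_{i=0}^{n}\mu_i(F)H^i(H^\vee)^{n-i}.
$$

We use the following classical theorems.
\begin{itemize}
\item \emph{Biduality} \cite[Chapter~1]{GKZ94}. Exchanging the two factors identifies $W(X)$ with $W(X^\vee)$.
\item \emph{Generic smoothness} \cite[Corollary~III.10.7]{Har77}. For a morphism of smooth complex varieties, a general point of the target is a regular value.
\item \emph{Kleiman's theorem} \cite{Kle74}. Let a connected algebraic group act transitively on a complex variety $P$, and let $A\to P$ and $B\to P$ be morphisms from irreducible varieties. For a general group element $h$, the fiber product $hA\times_PB$ is empty or of pure dimension $\dim A+\dim B-\dim P$. If $A$ and $B$ are smooth, then the maps $hA\to P$ and $B\to P$ are transverse.
\end{itemize}

\section{The product formula}
\label{sec: product}

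In this section we describe the critical points in projective terms and deduce Theorem \ref{thm: product}.

\begin{definition}[{\cite{Gus}}]
\label{def: gauss}
The \emph{$F$-adjoined Gauss map} and its dual send $x=[v]\in U$ to
$$
\gamma_{X,F}(x)=\PP(T_vC_X\cap\ker\nabla_vF),\qquad\gamma^\vee_{X,F}(x)=\PP(N_x+\CC\nabla_xF).
$$
These two spaces are annihilators of each other. By \eqref{eqn: euler}, $\gamma^\vee_{X,F}$ is a morphism from $U$ to the Grassmannian of $c$-planes in $\PP\cL^\ast$. The \emph{order} of a closed subvariety of this Grassmannian is the number of its members that pass through a general point.
\end{definition}

\begin{lemma}
\label{lem: critical}
If $[u]\in\PP\cL^\ast\setminus X^\vee$, then $v\mapsto[v]$ is a bijection from the critical points of $\ell_{F,u}$ onto
$$
\{x\in U : u\in N_x+\CC\nabla_xF\}=\{x\in U : \nabla_xF\in N_x+\CC u\}.
$$
\end{lemma}
\begin{proof}
Let $x=[v]\in U$. The classes of $u$ and $\nabla_vF$ in $\cL^\ast/N_x$ are both nonzero, so each of the two conditions says that they are proportional. By homogeneity, $\lambda v$ is critical if and only if $\nabla_vF/F(v)\equiv\lambda u$ modulo $N_x$. This equation has one solution $\lambda\neq0$ if the classes are proportional, and none otherwise.
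\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: product}]
By Lemma \ref{lem: critical}, $\MLD$ is the number of $x\in U$ for which $\gamma^\vee_{X,F}(x)$ contains a given general point $[u]$. A family of $c$-planes of dimension less than $\dim X=n-c$ sweeps out a set of dimension less than $n$, so it misses $[u]$. If $\gamma^\vee_{X,F}$ is not generically finite, this applies to $Y=\overline{\mathrm{Im}(\gamma^\vee_{X,F})}$, and the count is $0$. Otherwise it applies to a proper closed subset of $Y$ outside which all fibers of $U\to Y$ have $\deg(\gamma^\vee_{X,F})$ points. Each of the $\mathrm{order}(Y)$ planes through $[u]$ then has exactly that many preimages.
\end{proof}

\section{Curves of maximum likelihood degree 1}
\label{sec: curves}

This section proves Theorem \ref{thm: curves}. We first treat the case where $F$ restricts to a power of a linear form. The principle that the critical values of a linear function are roots of the equation of the dual variety is well known; see \cite{RS10} and \cite[Theorem~1.2]{Goe26}. For its role in the present setting, see \cite[Theorem~6.2]{ML1} and \cite[Lemma~3.16]{Gus}.

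\begin{lemma}
\label{lem: linear}
Let $F$ be a polynomial with $F-\alpha^d\in\mathcal{I}(X)$ for some $\alpha\in\cL^\ast$. Suppose that $X^\vee=V(g)$ with $g$ irreducible. Then
$$
\MLD=\deg(X^\vee)-\mathrm{mult}_{[\alpha]}(X^\vee).
$$
If this number is $1$, then $\Phi_{X,\cL,F}=d^{\,d}\big(\alpha(\nabla\log g)\big)^d$.
\end{lemma}
\begin{proof}
Let $u$ be general and put $p(s)=g(u-s\alpha)$. Taking $\alpha$ as a basis vector of $\cL^\ast$ shows that $\deg p=\deg(X^\vee)-\mathrm{mult}_{[\alpha]}(X^\vee)$. On $\Co$ the form $\alpha$ has no zeros and $\ell_{F,u}=d\log\alpha-u$. Hence $v\in\Co$ is critical if and only if
\begin{equation}
\label{eqn: root}
u-s\alpha\in N_{[v]},\qquad\text{where }s=d/\alpha(v).
\end{equation}
Such an $s$ is a root of $p$. We show that every root is simple and arises from exactly one $v$.

Let $B\subset X^\vee$ be the union of the singular locus of $X^\vee$ and the image of the part of $W$ over $X\setminus U$. Then $\dim B\leq n-2$. The set $C_B+\CC\alpha$ therefore has dimension at most $n$, so it does not contain $u$. Now let $s$ be a root of $p$ and put $y=u-s\alpha$. Then $[y]\in X^\vee\setminus B$, and $s\neq0$ because $g(u)\neq0$. By biduality, $x=[\nabla_yg]$ is the only point with $(x,[y])\in W$. It lies in $U$ by the choice of $B$. Thus $p'(s)=-\alpha(\nabla_yg)\neq0$, and \eqref{eqn: root} holds for exactly one $v$, namely the vector over $x$ with $\alpha(v)=d/s$. This proves $\MLD=\deg p$.

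If $\deg p=1$, then $p(s)=g(u)-s\,\alpha(\nabla_ug)$. Its root satisfies $1/s=\alpha(\nabla_u\log g)$, and $\Phi_{X,\cL,F}(u)=\alpha(v)^d=(d/s)^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: curves}]
By biduality, the fiber of $W\to X^\vee$ over a smooth point is a linear space of dimension $n-1-\dim X^\vee$ contained in $X$. Since the curve $X$ is not a line, this space is a point. So $X^\vee$ is a hypersurface. By Lemma \ref{lem: linear}, it remains to show that if $\MLD=1$, then $X$ spans a plane and $F-\alpha^d\in\mathcal{I}(X)$ for some $\alpha$.

For a curve, $\gamma_{X,F}(x)$ is a point of $\PP\cL$, and $[u]\in\gamma^\vee_{X,F}(x)$ means that $u$ vanishes at this point. By Theorem \ref{thm: product}, the closure of the image of $\gamma_{X,F}$ is a curve that meets a general hyperplane once. It is therefore a line $\PP E$.

Lift a small coordinate disc in $U$ to a holomorphic arc $v(\tau)$ in $\Co$. After dividing by a $d$-th root of $F(v(\tau))$, we may assume that $F(v(\tau))=1$. Differentiating gives
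$$
v'(\tau)\in T_{v(\tau)}C_X\cap\ker\nabla_{v(\tau)}F\subset E,
$$
and integrating gives $v(\tau)\in v(0)+E$. The disc is Zariski dense in $X$, so $X\subset\PP(\CC v(0)+E)$. As $X$ is not a line, it spans a plane and $v(0)\notin E$. Choose $\alpha\in\cL^\ast$ with $\alpha|_E=0$ and $\alpha(v(0))=1$. Then $\alpha=1=F$ along the arc, so the homogeneous polynomial $F-\alpha^d$ vanishes on $X$.
\end{proof}

\begin{example}
Take $F=\det$ on symmetric $2\times2$ matrices $K=(\kappa_{ij})$, and the conic $X=V(\det K-\kappa_{11}^2)$ from \cite[Section~4]{Gus}. An arc of determinant $1$ and its velocity are
$$
v(\tau)=\begin{pmatrix}1&\tau\\ \tau&1+\tau^2\end{pmatrix},\qquad v'(\tau)=\begin{pmatrix}0&1\\ 1&2\tau\end{pmatrix}.
$$
Here $E=\{\kappa_{11}=0\}$ and $\alpha=\kappa_{11}$. The unique critical point lies over the solution $\tau=-s_{12}/s_{22}$ of $\mathrm{trace}(Sv'(\tau))=0$.
\end{example}

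\section{The polar class formula}
\label{sec: polar}

We now assume $X\neq\PP\cL$ and prove Theorem \ref{thm: polar}. We first deal with general translates and state the form of B\'ezout's theorem that we need. Put
$$
\Theta=W\times_{\PP\cL}\Gamma=\{(x,w,z) : (x,w)\in W,\ (x,z)\in\Gamma\}.
$$
Two properties of $\Theta$ hold for every $X$.
\begin{enumerate}
\item[(a)] The part of $\Theta$ over $X\setminus D$ is irreducible of dimension $n-1$. Indeed, $\Gamma$ is the graph of a morphism there, so this part is isomorphic to a nonempty open subset of $W$.
\item[(b)] Every component of $\Theta$ has dimension at least $n-1$. Indeed, $\Theta$ is locally cut out by $n$ equations in $W\times\Gamma$.
\end{enumerate}

\begin{definition}[{\cite[Definition~6.1]{Gus}}]
\label{def: general}
The variety $X$ is \emph{$F$-general} if $W\cap\Gamma=\emptyset$ and $\Theta$ is irreducible.
\end{definition}

The first half of the next proof is Gustafsson's argument. The second half shortens the one in \cite{Gus} to a single dimension count.

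\begin{proposition}
\label{prop: translate}
For general $h\in\mathrm{PGL}(\cL)$, the translate $hX$ is $F$-general.
\end{proposition}
\begin{proof}
The group acts transitively on the flag variety $I=\{([v],[y]) : y(v)=0\}\subset M$, which has dimension $2n-1$ and contains $W(hX)=hW$. Euler's identity shows that $\Gamma\not\subset I$, so $\dim(\Gamma\cap I)\leq n-1$. Since $\dim W=n-1$, Kleiman's theorem on $I$ gives $hW\cap\Gamma=\emptyset$.

The part $\Gamma_D$ of $\Gamma$ over $D$ also has dimension at most $n-1$. Kleiman's theorem on $\PP\cL$ gives $\dim(hW\times_{\PP\cL}\Gamma_D)\leq n-2$. By (b), no component of $hW\times_{\PP\cL}\Gamma$ lies over $D$. By (a), it is irreducible.
\end{proof}

Let $j\colon Y\to M$ be a morphism from an irreducible projective variety of dimension $n$. We call $p\in j^{-1}(\Gamma)$ \emph{transverse} if $Y$ is smooth at $p$, $\Gamma$ is smooth at $j(p)$, and $j_\ast T_pY+T_{j(p)}\Gamma=T_{j(p)}M$.

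\begin{lemma}
\label{lem: bezout}
The number of transverse points of $j^{-1}(\Gamma)$ is at most $\int_Yj^\ast[\Gamma]$. Equality holds if every point of $j^{-1}(\Gamma)$ is transverse.
\end{lemma}
\begin{proof}
The second statement is B\'ezout's theorem \cite[Chapter~8]{Ful98}, which applies equally to any translate $h\Gamma$ with $h\in\mathrm{PGL}(\cL)\times\mathrm{PGL}(\cL^\ast)$. Apply Kleiman's theorem to the singular loci and to the smooth loci of $Y$ and $\Gamma$. It shows that for general $h$ every point of $j^{-1}(h\Gamma)$ is transverse, so there are $\int_Yj^\ast[\Gamma]$ such points. By the implicit function theorem, any finite set of transverse points of $j^{-1}(\Gamma)$ deforms to as many distinct points of $j^{-1}(h\Gamma)$ for all $h$ near the identity. The first statement follows.
\end{proof}

\begin{definition}
\label{def: cone}
The \emph{cone over the conormal variety} is
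$$
\Cone=\{(x,[y:t])\in X\times\PP(\cL^\ast\oplus\CC) : y=0\ \text{ or }\ (x,[y])\in W\}.
$$
For $[u]\notin X^\vee$ the vector $y+tu$ never vanishes on $\Cone$, so we have a morphism
$$
j_u\colon\Cone\to M,\qquad(x,[y:t])\mapsto(x,[y+tu]).
$$
\end{definition}

The cone $\Cone$ is the union of the lines joining $(x,[y:0])$ to $(x,[0:1])$ for $(x,[y])\in W$. It is thus the image of a $\PP^1$-bundle over $W$, and so is irreducible and projective. Its open subset $\{y\neq0\}$ is a line bundle over $W$ with zero section $\{t=0\}$. Hence $\dim\Cone=n$, and the equation $t=0$ cuts out $W$ with multiplicity one.

\begin{proof}[Proof of Theorem \ref{thm: polar}]
We apply Lemma \ref{lem: bezout} to $j_u$ for general $u$.

\emph{The intersection number.} The class $j_u^\ast H^\vee$ is that of the hyperplane section $\{t=0\}=W$, on which $j_u$ is the inclusion. For $i<n$ this gives
$$
\int_{\Cone}j_u^\ast\big(H^i(H^\vee)^{n-i}\big)=\int_WH^i(H^\vee)^{n-1-i}=\delta_i(X).
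$$
For $i=n$ the left side is zero, since $X\neq\PP\cL$. Therefore
$$
\int_{\Cone}j_u^\ast[\Gamma]=\sum_{i=0}^{n-1}\delta_i(X)\mu_i(F).
$$

\emph{The inequality.} For $x\in U$, the map $j_u$ identifies the fiber of $\Cone$ over $x$ with $\PP(N_x+\CC u)$, while the fiber of $\Gamma$ is the point $[\nabla_xF]$. By Lemma \ref{lem: critical}, $j_u^{-1}(\Gamma)$ has exactly $\MLD$ points over $U$. We check that they are transverse.

By \eqref{eqn: euler} they have $t\neq0$, so they lie in the smooth chart $N=\{(x,y) : x\in U,\ y\in N_x\}$ of $\Cone$ given by $t=1$. Let $u$ vary in $\Omega=\cL^\ast\setminus C_{X^\vee}$, and consider
$$
J\colon N\times\Omega\to M,\qquad(x,y,u)\mapsto(x,[y+u]).
$$
The derivatives of $J$ with respect to $u$ span the tangent space of the factor $\PP\cL^\ast$, which is complementary to the tangent space of the graph $\Gamma$. So $J$ is transverse to $\Gamma$. It follows that $J^{-1}(\Gamma)$ is smooth, and that $j_u|_N$ is transverse to $\Gamma$ whenever $u$ is a regular value of $J^{-1}(\Gamma)\to\Omega$. By generic smoothness this holds for general $u$. Lemma \ref{lem: bezout} now gives the inequality.

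\emph{Equality.} Let $X$ be $F$-general. By Lemma \ref{lem: bezout}, it suffices to show that every point $(x,[y:t])$ of $j_u^{-1}(\Gamma)$ has $x\in U$. Put $z=[y+tu]$. If $y\neq0$, put $w=[y]$, and otherwise take any $w$ with $(x,w)\in W$. Then $(x,w,z)\in\Theta$. Since $W\cap\Gamma=\emptyset$, the last two entries of any point of $\Theta$ are distinct and span a line. In our case this forces $t\neq0$, so the line through $w$ and $z$ contains $[u]$.

As $\Theta$ is irreducible, (a) shows that its part over $X\setminus U$ has dimension at most $n-2$. The lines belonging to this part sweep out a subset of $\PP\cL^\ast$ of dimension at most $n-1$, which does not depend on $u$. A general $[u]$ avoids that subset. Hence $x\in U$.

\emph{Linear spaces.} The assertion about translates is Proposition \ref{prop: translate}. In particular, a general $i$-plane $L$ with $i<n$ is $F$-general. Its conormal variety $L\times L^\vee$ has class $H^{n-i}(H^\vee)^{i+1}$, so the equality just proved reads $\mathrm{MLD}_F(L)=\mu_i(F)$.
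\end{proof}

\begin{example}
Let $F=\sum_ix_i^2$ and use it to identify $\cL$ with $\cL^\ast$. Then $\Gamma$ is the diagonal, every $\mu_i(F)$ is $1$, and $\Theta\cong W$. So $\MLD=\sum_i\delta_i(X)$ whenever $W$ misses the diagonal. For this $F$, the number $\MLD$ is the Euclidean distance degree \cite[Section~2]{ML1}, and we recover \cite[Theorem~5.4]{DHOST16}.
\end{example}

\section{The genericity condition for polynomials}
\label{sec: polynomial}

In this section we remove the irreducibility hypothesis from Theorem \ref{thm: polar} when $F$ is a polynomial. We use two facts from stratification theory.
\begin{itemize}
\item \emph{Whitney's condition} (a) \emph{holds generically} \cite{Whi65}. Let $Z\subset X$ be an irreducible subvariety. At a general point $x\in Z$, every limit of tangent spaces of $X_{\mathrm{reg}}$ contains $T_xZ$.
\item \emph{Thom's condition $a_F$ holds generically} \cite{Hir77}. Let $F$ be a nonconstant polynomial on $\cL$ and let $C\subset F^{-1}(0)$ be an irreducible subvariety. At a general point $v\in C$, every limit of hyperplanes $\ker\nabla_{v_k}F$ with $v_k\to v$ and $F(v_k)\neq0$ contains $T_vC$.
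\end{itemize}

\begin{proposition}
\label{prop: polynomial}
Let $F$ be a polynomial and $X\neq\PP\cL$. If $W\cap\Gamma=\emptyset$, then $X$ is $F$-general, and so $\MLD=\sum_i\delta_i(X)\mu_i(F)$.
\end{proposition}
\begin{proof}
Suppose that $\Theta$ is reducible. By property (a) of Section \ref{sec: polar}, some component $\Theta'$ has its image $Z\subset X$ contained in $D$. Let $x\in Z$ be general. The hyperplanes tangent to $Z$ at $x$ form a projective space of dimension $n-1-\dim Z$. By the two facts above, the second applied to $C=C_Z$, this space contains both fibers $W_x$ and $\Gamma_x$. These are closed and disjoint, so $\dim W_x+\dim\Gamma_x\leq n-2-\dim Z$. Hence $\dim\Theta'\leq n-2$, which contradicts property (b).
\end{proof}

\begin{example}
For rational $F$, disjointness alone does not give the formula. Take $F=x_0+x_2^2/x_1$ on $\CC^3$ and the line $X=V(x_2)$. The gradient map is $(x_1^2:-x_2^2:2x_1x_2)$, so $\mu_1(F)=2$ and the image lies in the conic $z_2^2+4z_0z_1=0$. This conic misses $(0:0:1)$, so $\Gamma$ is disjoint from $W=X\times\{(0:0:1)\}$. The sum in Theorem \ref{thm: polar} equals $2$. However, $\ell_{F,u}$ restricts to $\log x_0-u_0x_0-u_1x_1$, which has no critical point when $u_1\neq0$. Thus $\MLD=0$.
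\end{example}

\begin{thebibliography}{DHOST16}

\bibitem[AGKMS24]{ML1}
C.~Am\'endola, L.~Gustafsson, K.~Kohn, O.~Marigliano and A.~Seigal,
\emph{Differential equations for Gaussian statistical models with rational maximum likelihood estimator},
SIAM J. Appl. Algebra Geom. \textbf{8} (2024), 465--492.

\bibitem[DGS22]{DRGS}
S.~Di Rocco, L.~Gustafsson and L.~Schaffler,
\emph{Gaussian likelihood geometry of projective varieties},
arXiv:2208.12560.

\bibitem[DHOST16]{DHOST16}
J.~Draisma, E.~Horobe\c{t}, G.~Ottaviani, B.~Sturmfels and R.~R. Thomas,
\emph{The Euclidean distance degree of an algebraic variety},
Found. Comput. Math. \textbf{16} (2016), 99--149.

\bibitem[Ful98]{Ful98}
W.~Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem[GKZ94]{GKZ94}
I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky,
\emph{Discriminants, Resultants, and Multidimensional Determinants},
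Birkh\"auser, 1994.

\bibitem[Goe26]{Goe26}
M.~Goertz, \emph{Linear optimization degrees of varieties}, arXiv:2612.32434.

\bibitem[Gus25]{Gus}
L.~Gustafsson,
\emph{The $F$-adjoined Gauss map and Gaussian likelihood geometry},
Algebr. Stat. \textbf{16} (2025), 29--53. Statements, proofs and numbering are cited from arXiv:2311.03503.

\bibitem[Har77]{Har77}
R.~Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem[Hir77]{Hir77}
H.~Hironaka, \emph{Stratification and flatness},
in Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 199--265.

\bibitem[KKS21]{KKS21}
K.~Kubjas, O.~Kuznetsova and L.~Sodomaco,
\emph{Algebraic degree of optimization over a variety with an application to $p$-norm distance degree},
arXiv:2105.07785.

\bibitem[Kle74]{Kle74}
S.~L. Kleiman, \emph{The transversality of a general translate},
Compositio Math. \textbf{28} (1974), 287--297.

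\bibitem[RS10]{RS10}
P.~Rostalski and B.~Sturmfels,
\emph{Dualities in convex algebraic geometry}, arXiv:1006.4894.

\bibitem[SS16]{SS16}
M.~Safey El Din and P.-J. Spaenlehauer,
\emph{Critical point computations on smooth varieties: degree and complexity bounds},
arXiv:1605.02518.

\bibitem[SU10]{SU10}
B.~Sturmfels and C.~Uhler,
\emph{Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry},
Ann. Inst. Statist. Math. \textbf{62} (2010), 603--638.

\bibitem[Whi65]{Whi65}
H.~Whitney, \emph{Tangents to an analytic variety},
Ann. of Math. \textbf{81} (1965), 496--549.

\end{thebibliography}

\end{document}
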